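# Curvature Bounds for Signed Distance Persistent Homology and Stability with Respect to Texture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Signed distance persistent homology (SDPH) describes a porous or branching shape by the barcode of its signed distance function. This barcode is known to be finite for generic surfaces, but finiteness gives no control of its size. We prove that for every closed connected $C^2$ surface in $\mathbb R^3$, the total length of the finite bars is at most twice the integral of $|\kappa_1|+|\kappa_2|$. No assumption on reach, genus, diameter or genericity is needed. In degree one we obtain a sharp inequality, with equality for convex surfaces. The version for disconnected surfaces shows that, for every finite set in $\mathbb R^3$, the total Čech persistence in degrees one and two is at most $1$ and $18$ times that in degree zero. We then prove that SDPH is stable with respect to texture, as suggested by experiments of Song, Yim and Monod. Large shapes with bounded curvature per unit volume and similar local statistics have normalized diagrams that are close in the $p$-Wasserstein distance, for every $p>1$. Both the exponent and the dimension are optimal.

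## 1 Introduction

Two samples of the same rock or vascular tissue are usually far apart as subsets of space, yet they share a texture. A descriptor of texture should give them similar values. SDPH, the persistent homology of the sublevel sets of the signed distance function, is used for this purpose in materials science and biology.

Its Morse theory was developed by Song, Yim and Monod [SYM]. They proved that the signed distance to a generic surface in $\mathbb R^3$ has finitely many critical points, all non-degenerate. Arnal, Cohen-Steiner and Divol [ACD1] obtained such a theory for submanifolds of any dimension. The paper [SYM] closes with two questions: are SDPH diagrams stable with respect to texture, and how are they related to the distribution of curvatures on the surface?

Both questions require a bound on the size of the barcode, and genericity does not provide one. The general bound of [CEHM] controls the sum of the $p$-th powers of the bar lengths in $\mathbb R^3$ only for $p>3$. This excludes the exponents $1$ and $2$ preferred in applications [ST]. Improvements are known for samples of a fixed generic manifold [ACD2], for bars of a fixed relative length [EKK], and for planar sets above a fixed scale [G]. The difficulty comes from short bars: $N$ points in $\mathbb R^3$ can produce of order $N^2$ of them [EP]. In a related example on two circular arcs, Schweinhart [S] observed numerically that their total length nevertheless stays bounded.

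**Contributions.** For a closed surface $S\subset\mathbb R^3$, let $w(S)$ be its mean width and $\ell(S)$ the length of a minimum spanning tree on its components. Put
$$\mathcal C(S)=\int_S(|\kappa_1|+|\kappa_2|)\,dA,\qquad E(S)=\frac{\mathcal C(S)}{4\pi}+\frac{\ell(S)}2 .$$
Write $\mathrm{Pers}_k$ for the total length of the finite bars in degree $k$, and $d$ for the signed distance. Our main result (Theorem 7 and Corollary 8) is
$$\mathrm{Pers}_1(d)+w(S)\le E(S),\qquad \sum_{k=0}^2\mathrm{Pers}_k(d)\le 25\,E(S).$$
Thus the first absolute moment of the curvature distribution controls the whole barcode of a connected surface, at all scales.

Applied to unions of small spheres, these inequalities bound the total persistence of any point cloud in $\mathbb R^3$ by the length of its minimum spanning tree (Corollary 9). They also yield Wasserstein stability for all $p>1$ (Corollary 10) and a quantitative stability theorem for textures (Theorem 12). No such curvature bound holds in $\mathbb R^n$ for $n\ge4$ (Proposition 11).

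The proof averages the Morse theory of height functions over all directions, following Chern and Lashof [CL], and does so on every offset of $S$. The mean number of critical points is not integrable in the offset radius. We use three facts instead:

- In dimension three, the Gauss curvature terms cancel between births and saddles. This bounds the loops.
- A divergence identity on the medial axis bounds the voids by a weighted count of saddles.
- A spanning forest argument bounds that weighted count.

The closest precedents are two-dimensional: the Fiala–Hartman inequality for parallel curves [H], and Kronrod's bound on level sets of functions of two variables ([K]; see also [PS]). Morse theory on offsets appears in [Fu] and [Co]. Mean width was bounded by total absolute mean curvature by Topping [T], and component counts of half-space sections are used for related inequalities in [LL]. Our weighted count of saddles plays the role of the square sum in Jones's traveling salesman theorem [J], which we do not use.

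**Outline.** Section 2 collects background. Section 3 proves the curvature inequality. Section 4 derives its consequences for SDPH and point clouds and shows their optimality. Section 5 treats textures. Two technical proofs are in the Appendix.

## 2 Background and Foundational Concepts

Throughout, $S=\partial\Omega$ is a non-empty compact embedded surface, possibly disconnected, and $\Omega$ is a bounded open set lying on one side of it. The signed distance $d$ is negative on $\Omega$. We write $f=|d|$ and $S_t=\{f\le t\}$.

### 2.1 Persistent Homology

Homology is taken over a field. A proper continuous function $g$ that is bounded below has persistence diagrams $\mathrm{Dgm}_k(g)$. These are $1$-Lipschitz from the supremum norm to the bottleneck distance [CEH, CSGO]. Hence $\mathrm{Pers}_k$ is lower semicontinuous under uniform convergence. When the barcode is finite,
$$\mathrm{Pers}_k(f)=\int_0^\infty\tilde\beta_k(S_t)\,dt .$$
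In particular $\mathrm{Pers}_0(f)=\ell(S)/2$, where an edge of the spanning tree has length equal to the distance between the two components it joins.

Let $\varpi(x)$ be the $\ell^\infty$ distance from a point $x$ of a diagram to the diagonal, which is half the length of the bar. For measures on the half-plane with $\int\varpi^p<\infty$, let $\mathrm{OT}_p$ be the transport distance with $\ell^\infty$ cost in which the diagonal is a reservoir of mass. It is a complete metric that agrees with the $p$-Wasserstein distance on diagrams, and $\mathrm{OT}_p^p$ is convex and subadditive [DL].

We also use cellular stability [ST]. For monotone functions $g,g'$ on a finite cell complex, the $1$-Wasserstein distance between their diagrams is at most $\sum_\sigma|g(\sigma)-g'(\sigma)|$.

### 2.2 The Cut Locus of a Generic Surface

The nearest points $p_i\in S$ to a point $y\notin S$ are its *contact points*. The vectors $n_i=(y-p_i)/f(y)$ are its *normals*.

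**Theorem 1** ([Y, M, CP]; [SYM, Section 3.3]). *The smooth surfaces with the following properties, called generic, are $C^2$-dense.*

1. *The points with exactly $j$ contact points, none of them focal, form a $(4-j)$-dimensional submanifold $M_j$, for $j\le4$. Near such a point, $f=\min(\alpha_1,\dots,\alpha_j)$. Here $\alpha_i$ is the smooth distance function to a piece of $S$ around $p_i$, and the gradients $n_i=\nabla\alpha_i$ are affinely independent.*
2. *The closed set $Z=\mathbb R^3\setminus(S\cup M_1\cup M_2\cup M_3)$ is the union of a locally finite set and a one-dimensional submanifold. Each point of this submanifold has a single contact point, and these contact points lie on curves of $S$ (the ridges).*
3. *Only finitely many points outside $S$ are critical, meaning that $0\in\mathrm{conv}\{n_i\}$. The barcodes of $f$ and $d$ are finite.*

Assume that $S$ is generic until the proof of Theorem 7.

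Let $N$ be the unit normal bundle of $S$, a double cover. At $(p,n)\in N$, let $W=Dn$ be the shape operator, with eigenvalues $\kappa_1\ge\kappa_2$, trace $H$ and determinant $K$. With $x^\pm=\max(\pm x,0)$,
$$\int_N(\kappa_1^++\kappa_2^+)\,dA=\mathcal C,\qquad \int_N(|\kappa_1|+|\kappa_2|)\,dA=2\mathcal C .$$
The *cut time* is $\tau=\sup\{t:f(p+tn)=t\}$. For $t<\tau$ the operator $I+tW$ is positive definite, so $\tau\kappa_i^-\le1$ when $\tau<\infty$. By Theorem 1, for almost every $(p,n)$ with $\tau<\infty$, the cut point $p+\tau n$ lies in $M_2$ and is not critical.

At a non-critical point of $M_2$, write
$$n_1=\cos\theta\,m+\sin\theta\,u,\qquad n_2=\cos\theta\,m-\sin\theta\,u,\qquad e=u\times m,$$
with $m,u$ orthonormal and $0<\theta<\pi/2$. The tangent plane of $M_2$ is spanned by $m$ and $e$, and the gradient of $f|_{M_2}$ is $\cos\theta\,m$. Let $e_i'$ be a unit vector orthogonal to $e$ and $n_i$.

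The Hessian $B_i$ of $\alpha_i$ annihilates $n_i$ and equals $W(I+\tau W)^{-1}$ on $n_i^\perp$. The contact map $y\mapsto(p_i,n_i)$ from $M_2$ to $N$ has Jacobian $\sin\theta/\det(I+\tau W)$. Since
$$\det(I+\tau W)\,W(I+\tau W)^{-1}=W+\tau K I,$$
the two contact maps give the following correspondences between measures on $M_2$ and on $\{\tau<\infty\}\subset N$:
$$\sin\theta\,B_i(e,e)\,dA\ \longleftrightarrow\ b\,dA,\qquad \sin\theta\,B_i(e_i',e_i')\,dA\ \longleftrightarrow\ b'\,dA.\tag{1}$$
Here $\theta$, $e$ and $e'$ are read at the cut point, and
$$b=W(e,e)+\tau K,\qquad b'=W(e',e')+\tau K .$$

## 3 Morse Theory on Offsets and the Curvature Inequality

### 3.1 Height Functions on Offsets

For a unit vector $v$, put $h(y)=v\cdot y$. Brackets $\langle\cdot\rangle$ denote the average over $v\in\mathbb S^2$. A point $y$ is *$v$-critical* if $v$ is a non-negative combination of its normals.

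At a non-critical point of $M_2$, the positive unit combinations of the normals are
$$v=\cos\varphi\,m+\sin\varphi\,u=\lambda_1n_1+\lambda_2n_2,\qquad \lambda_{1,2}=\frac12\Big(\frac{\cos\varphi}{\cos\theta}\pm\frac{\sin\varphi}{\sin\theta}\Big),\qquad|\varphi|<\theta .$$
Set $q=\lambda_1B_1(e,e)+\lambda_2B_2(e,e)$. Differentiating $\alpha_i=t$ twice along the curve $M_2\cap\{f=t\}$ shows that $h''=-q$ at a $v$-critical point.

**Lemma 2.** *Almost every pair $(t,v)$ is good in the following sense. The level $\{f=t\}$ has finitely many $v$-critical points, with distinct heights, all in $M_1\cup M_2\cup M_3$. As $a$ decreases, the homotopy type of $S_t\cap\{h\ge a\}$ changes by the attachment of one cell at each of them. The dimension of this cell, called the index, is:*

- *on $M_1$, the number of negative eigenvalues of $W$;*
- *on $M_2$, equal to $1$ if $q>0$ and to $2$ if $q<0$;*
- *on $M_3$, equal to $2$.*

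*At a point $y\in M_2$ of index one, the cell joins the components of $S_t\cap\{h>h(y)\}$ containing $p_1+tv$ and $p_2+tv$.*

The proof is in the Appendix.

Let $c_k(t,v)$ be the number of $v$-critical points of index $k$ at level $t$. A point of index one is *merging* if its cell joins two distinct components. There are $c_0-\beta_0(S_t)$ merging points. The number of non-merging points of index one is therefore
$$D(t,v)=c_1-c_0+\beta_0(S_t),$$
and we have
$$\beta_1(S_t)\le D,\qquad\beta_2(S_t)\le c_2.\tag{2}$$

For $y\in M_3$, let $\Delta$ be the flat triangle with vertices $n_1,n_2,n_3$, and let $|\Delta|$ be its area. Put
$$\Theta=\int_{M_3}|\Delta|\,ds .$$

**Lemma 3.** *For $0<T\le\infty$, the contributions to $4\pi\int_0^T\langle c_k\rangle\,dt$ are as follows.*

1. *The contribution of $M_1$ is $\int\min(\tau,T)\,|K|\,dA$, taken over the part of $N$ where $W$ has $k$ negative eigenvalues.*
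2. *The contribution of $M_2$ is at most $\int_{\tau\le T}b^+dA$ for $k=1$, and at most $\int_{\tau\le T}b^-dA$ for $k=2$. Only finite values of $\tau$ are included.*
3. *The contribution of $M_3$ is at most $3\Theta$.*

*Proof.* The first statement is the area formula for the Gauss map on $\{\tau>t\}$.

For the second, consider the three-manifold of pairs $(y,\varphi)$. On it define the functions $v$, $t=f(y)$ and $a=v\cdot y-t$. Their differentials satisfy
$$dt=\cos\theta\;m\cdot dy,\qquad da-y\cdot dv=(v-n_1)\cdot dy=(\cos\varphi-\cos\theta)\,m\cdot dy .$$
Both right-hand sides vanish on $e$ and on $\partial_\varphi$. On the plane spanned by these two vectors, $v$ has Jacobian $|q|$, because $\partial_\varphi v$ is a unit vector orthogonal to $e$ and $e\cdot\partial_ev=q$. Hence, with respect to $dA\,d\varphi$,
$$\mathrm{Jac}(t,v)=|q|\cos\theta,\qquad \mathrm{Jac}(a,v)=|q|(\cos\varphi-\cos\theta).\tag{3}$$
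Now $q^\pm\le\sum_i\lambda_iB_i(e,e)^\pm$ and $\int_{-\theta}^\theta\lambda_i\cos\theta\,d\varphi=\sin\theta$. The area formula and (1) give the second statement.

For the third, let $z$ be the distance from the origin to the plane of $\Delta$. The curve $M_3$ is orthogonal to this plane, so $|dt|=z\,ds$ along it. A point of $M_3$ is $v$-critical for a set of directions of measure $\int_\Delta z|x|^{-3}dx$. It therefore suffices to show that
$$\int_\Delta z^2|x|^{-3}\,dx\le3|\Delta| .$$
Let $\lambda$ be the longest side of $\Delta$. The triangle lies in a strip of width $2|\Delta|/\lambda$, and the integral of $z^2|x|^{-3}$ along any line of its plane is at most $2$. This gives the bound $4|\Delta|/\lambda$, which suffices if $\lambda\ge3/2$. If $\lambda<3/2$, then $|x|^2\ge1-\lambda^2/3\ge1/4$ on $\Delta$, so the integrand is at most $1/|x|\le2$. ∎

### 3.2 Loops

**Proposition 4.** $\displaystyle\int_0^\infty\langle D\rangle\,dt\le E-w.$

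*Proof.* For finite $T$, Lemma 3 gives
$$4\pi\int_0^T\langle c_1-c_0\rangle\,dt\le\int_{\tau\le T}b^+dA+\int_N\min(\tau,T)\big(|K|\mathbf 1_{K<0}-K\mathbf 1_{W>0}\big)\,dA .$$

On $\{\tau\le T\}$ the total integrand is at most $\kappa_1^+$. There are three cases.

- If $W>0$, it equals $b-\tau K=W(e,e)$.
- If $\kappa_1>0\ge\kappa_2$, it equals $\max(W(e,e),\tau|K|)$, and $\tau|\kappa_2|\le1$.
- If $W\le0$, then $b\le0$ by (1), and the integrand vanishes.

On $\{\tau>T\}$ the integrand is $-TK+TK\mathbf 1_{W<0}$, which is at most $-TK+1/T$. For almost every $T$, the area of $\{f=T\}$ is
$$\mathcal A(T)=\int_{\tau>T}(1+TH+T^2K)\,dA .$$
Both $\kappa_1^+$ and $H$ are at most $\kappa_1^++\kappa_2^+$. Therefore
$$4\pi\int_0^T\langle c_1-c_0\rangle\,dt\le\mathcal C-\frac{\mathcal A(T)}T+O(1/T).\tag{4}$$

It remains to bound $\mathcal A(T)$ from below. Let $T'=\sqrt{T^2-(\operatorname{diam}S)^2}$, and let $P$ be the $T'$-neighborhood of $\mathrm{conv}\,S$. Every face of $\mathrm{conv}\,S$ contains a point of $S$, so $P\subset S_T$ by Pythagoras's theorem. The nearest point projection to $P$ is $1$-Lipschitz and maps $\{f=T\}$ onto $\partial P$. Steiner's formula then gives
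$$\mathcal A(T)\ge4\pi T'^2+4\pi wT'=4\pi T^2+4\pi wT-O(1).$$

Thus (4) becomes $\int_0^T\langle c_1-c_0+1\rangle\,dt\le\mathcal C/4\pi-w+O(1/T)$. Add $\int_0^T(\beta_0(S_t)-1)\,dt\le\ell/2$ and let $T\to\infty$. ∎

### 3.3 Merging Saddles

Proposition 4 controls the non-merging points. We count the merging ones by a different parameter: the height $a=h(y)-f(y)$ of the lowest point of the contact ball.

Let $\mathcal N(a,v)$ be the number of merging $v$-critical points $y\in M_2$ such that $(f(y),v)$ is good and $h(y)-f(y)=a$.

**Lemma 5.** $\displaystyle\int_{\mathbb R}\langle\mathcal N\rangle\,da\le E.$

*Proof.* Root a minimum spanning tree at a component $S^0$ of $S$. Every other component $S^j$ is joined to its parent by a segment $[x_j,x_j']$ with $x_j\in S^j$. Let $y_j$ be the midpoint and $2t_j$ the length of this segment.

Fix $v$ and a regular value $a$ of $h|_S$, and suppose that $P=S\cap\{h>a\}$ is non-empty. Put
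$$Y_t=S_t\cap\{h>a+t\}.$$
For $p,p'\in P$, write $p\sim_tp'$ if $p+tv$ and $p'+tv$ lie in the same component of $Y_t$. For $t'>t$, translation by $(t'-t)v$ maps $Y_t$ into $Y_{t'}$. Hence the number $r(t)\ge1$ of equivalence classes is non-increasing, with $r(0)=\beta_0(P)$. We exhibit two kinds of jumps of $r$.

First, let $y$ be counted by $\mathcal N(a,v)$, with $f(y)=t$. Since $v\ne n_i$, its contact points lie in $P$. Since $y$ is merging, $p_1\not\sim_tp_2$. For $t'>t$, the point $y+(t'-t)v$ has height $a+t'$ and lies in both open balls $B(p_i,t')$. A slightly higher point therefore connects $p_1+t'v$ to $p_2+t'v$ in $Y_{t'}$. So $r(t^+)<r(t)$. Distinct points $y$ give distinct values of $t$, because critical heights are distinct for good pairs.

Second, suppose that $a<h(y_j)-t_j$. Then $x_j,x_j'\in P$ and $y_j\in Y_{t_j}$, so $x_j\sim_{t_j}x_j'$. For $t<t_j$, the tree edges of length $2t_j$ form a forest on the components of $S_t$. Each $\sim_t$-class lies in one such component. Thus each of these edges with $a<h(y_j)-t_j$ contributes one to $r(t_j^-)-r(t_j)$.

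Adding the jumps gives
$$\mathcal N(a,v)\le\beta_0(P)-1-\#\{j:a<h(y_j)-t_j\}.$$
Let $\sigma(a)$ be the number of closed curves in $S\cap\{h=a\}$. A component of $P$ is either bounded by one of these curves or is a whole component of $S$. Hence
$$\mathcal N(a,v)\le\sigma(a)+\sum_{j\ge1}\big(\mathbf 1_{a<h(x_j)}-\mathbf 1_{a<h(y_j)-t_j}\big).$$
This also holds when $P$ is empty. The $j$-th term has integral $t_j+v\cdot(x_j-y_j)$, whose average over $v$ is $t_j$. The sum therefore contributes $\ell/2$.

Finally, each closed plane curve has total curvature at least $2\pi$. A section with unit tangent $\xi$ has curvature $|W(\xi,\xi)|/|\nabla_Sh|$. The coarea formula gives
$$2\pi\int\sigma\,da\le\int_S|W(\xi,\xi)|\,dA .$$
For uniform $v$, the tangent line $\mathbb R\xi$ at each point is uniform. So the right-hand side has average at most $\mathcal C/2$. ∎

### 3.4 Voids

**Proposition 6.** $\Theta\le\mathcal C+24\pi E.$

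*Proof.* Let $\chi:[0,\infty)\to[0,1]$ be smooth, non-increasing and compactly supported. Put
$$J=\int_N\chi(\tau)\sin^2\theta\;b\,dA .$$

**A divergence identity.** Consider the smooth tangent field on $M_2$ given by
$$X=|n_1-n_2|\,\frac{n_1+n_2}2=\sin2\theta\;m .$$
The form $\eta=(n_1\times n_2)\cdot dy=\sin2\theta\;e\cdot dy$ satisfies $d\eta(m,e)=\operatorname{div}X$. The terms of $d\eta(m,e)$ that come from differentiating $n_1$ are
$$B_1m\cdot(n_2\times e)-B_1e\cdot(n_2\times m).$$
Here $n_2\times m=-\sin\theta\,e$. With $e_1'=\sin\theta\,m-\cos\theta\,u$, the projections of $m$ and $n_2\times e$ to $n_1^\perp$ are $\sin\theta\,e_1'$ and $-\cos2\theta\,e_1'$. By symmetry between the two contacts,
$$\operatorname{div}X=\sin\theta\sum_{i=1}^2\big(B_i(e,e)-\cos2\theta\,B_i(e_i',e_i')\big).\tag{5}$$
By (1), $\chi(f)\operatorname{div}X$ is integrable.

Three sheets of $M_2$ meet along $M_3$. The outward conormal of the sheet $\{\alpha_i=\alpha_j\}$ is the outward normal $\nu$ of the side $[n_i,n_j]$ of $\Delta$. So the total outward flux of $X$ per unit length of $M_3$ is
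$$\oint_{\partial\Delta}x\cdot\nu=2|\Delta| .$$

Apply the divergence theorem to $\psi_k\chi(f)X$, where the cutoffs $\psi_k$ of Lemma 15 remove $Z$. The term $\chi'(f)\,X\cdot\nabla f$ is non-positive. Letting $k\to\infty$ and using Fatou's lemma, (5) and (1), we get
$$2\int_{M_3}\chi(f)|\Delta|\,ds\le\int_N\chi(\tau)\,(b-\cos2\theta\;b')\,dA .$$
Now $b-\cos2\theta\,b'=2\sin^2\theta\,b+\cos2\theta\,(b-b')$, and $|b-b'|\le|\kappa_1|+|\kappa_2|$. Hence
$$\int_{M_3}\chi(f)|\Delta|\,ds\le J+\mathcal C.\tag{6}$$

**The weighted count of saddles.** Direct integration gives
$$\int_{-\theta}^\theta\lambda_i\cos\theta\,(\cos\varphi-\cos\theta)\,d\varphi=\tfrac12(\theta-\sin\theta\cos\theta)=\int_0^\theta\sin^2s\,ds\ge\tfrac13\sin^3\theta .$$
By (1), there is therefore a weight $0<\gamma(\theta)\le3$ such that
$$J=\iint\chi(f)\,\gamma(\theta)\,q\cos\theta\,(\cos\varphi-\cos\theta)\,dA\,d\varphi\le3\iint q^+\cos\theta\,(\cos\varphi-\cos\theta)\,dA\,d\varphi .$$

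By (3), the points $(y,\varphi)$ for which $(t,v)$ is not good do not contribute. We split the others into two sets.

- On the non-merging set, bound $\cos\varphi-\cos\theta$ by $1$. The first Jacobian in (3) and Proposition 4 bound the integral by $4\pi\int\langle D\rangle\,dt\le4\pi E$.
- On the merging set, bound $\cos\theta$ by $1$. The second Jacobian in (3) and Lemma 5 bound the integral by $4\pi\int\langle\mathcal N\rangle\,da\le4\pi E$.

Thus $J\le24\pi E$. Insert this in (6) and let $\chi$ increase to $1$. ∎

### 3.5 The Curvature Inequality

**Theorem 7.** *Let $S\subset\mathbb R^3$ be any closed embedded $C^2$ surface, and let $f$ be the distance to $S$. Then*
$$\mathrm{Pers}_1(f)+w\le E,\qquad \mathrm{Pers}_2(f)\le\frac{5\,\mathcal C}{4\pi}+18E,\qquad\sum_{k=0}^2\mathrm{Pers}_k(f)\le25E .$$
*The first inequality is an equality for convex surfaces.*

*Proof.* The quantities $\mathcal C$, $\ell$ and $w$ are continuous under $C^2$ convergence, and $\mathrm{Pers}_k$ is lower semicontinuous. We may therefore assume that $S$ is generic. The first inequality follows from (2) and Proposition 4.

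For the second, (2) and Lemma 3 give
$$4\pi\,\mathrm{Pers}_2(f)\le\int_{\tau<\infty}\big(b^-+\tau K\mathbf 1_{W<0}\big)\,dA+3\Theta .$$
The integrand is at most $|\kappa_1|+|\kappa_2|$. Indeed:

- if $W<0$, it equals $-W(e,e)$;
- if $\kappa_1\ge0\ge\kappa_2$, it is at most $|\kappa_2|+\tau|\kappa_2|\kappa_1\le|\kappa_2|+\kappa_1$;
- if $W>0$, it vanishes.

Proposition 6 now gives $4\pi\,\mathrm{Pers}_2(f)\le5\mathcal C+72\pi E$. In particular $\mathrm{Pers}_2(f)\le23E$. Adding $\mathrm{Pers}_0(f)\le E$ and $\mathrm{Pers}_1(f)\le E$ gives the third inequality.

For a convex surface, $\mathrm{Pers}_1(f)=0=\ell$, and Minkowski's formula gives $\mathcal C=4\pi w$. ∎

## 4 Signed Distance Persistent Homology

### 4.1 Total Persistence and Wasserstein Stability

**Corollary 8.** *For every closed embedded $C^2$ surface, $\mathrm{Pers}_1(d)+w\le E$ and $\sum_k\mathrm{Pers}_k(d)\le25E$. In particular, if $S$ is connected, then*
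$$\sum_k\mathrm{Pers}_k(d)\le2\int_S(|\kappa_1|+|\kappa_2|)\,dA .$$

*Proof.* Again we may assume that $S$ is generic. For a regular value $t>0$ of $f$, the sets $\{d\le t\}$ and $\{d\ge-t\}$ cover $\mathbb R^3$ and meet in $S_t$. The Mayer–Vietoris sequence and Alexander duality give
$$\tilde\beta_k(S_t)=\tilde\beta_k(\{d\le t\})+\beta_{2-k}(\{d\le-t\}).$$
Integrating in $t$, we get $\mathrm{Pers}_1(d)=\mathrm{Pers}_1(f)$ and $\sum_k\mathrm{Pers}_k(d)+|\min d|=\sum_k\mathrm{Pers}_k(f)$. Apply Theorem 7, noting that $25/4\pi<2$. ∎

**Corollary 9.** *For every non-empty finite set $P\subset\mathbb R^3$, the Čech barcodes satisfy*
$$\mathrm{Pers}_1(P)+w(P)\le\mathrm{Pers}_0(P),\qquad\mathrm{Pers}_2(P)\le18\,\mathrm{Pers}_0(P).$$
*Here $\mathrm{Pers}_0(P)$ is half the length of the minimum spanning tree of $P$. For a curve of length $L$ in $\mathbb R^3$, we have $\mathrm{Pers}_1\le L/2$ and $\mathrm{Pers}_2\le9L$.*

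*Proof.* Apply Theorem 7 to the union of the spheres of radius $\varepsilon$ centered at the points of $P$. As $\varepsilon\to0$, we have $\mathcal C\to0$ and $\ell/2\to\mathrm{Pers}_0(P)$. A curve is a Hausdorff limit of finite subsets whose spanning trees have length at most $L$. ∎

The first inequality is an equality for collinear sets. The corollary also proves the boundedness observed numerically in [S].

**Corollary 10.** *Let $S,S'$ be closed embedded $C^2$ surfaces with signed distances $d,d'$, and let $p>1$. Then the finite parts of their diagrams satisfy*
$$\mathrm{OT}_p(\mathrm{Dgm}_kd,\mathrm{Dgm}_kd')^p\le\tfrac{25}2\big(E(S)+E(S')\big)\,\|d-d'\|_\infty^{p-1}.$$

*Proof.* We follow the argument of [CEHM]. Take a matching that moves points by at most $\delta=\|d-d'\|_\infty$. Whenever a matched pair has $\varpi(x)+\varpi(x')<\delta$, send both points to the diagonal instead. Each pair then costs at most $\delta^{p-1}(\varpi(x)+\varpi(x'))$. Sum over the pairs and apply Corollary 8. ∎

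### 4.2 Optimality of the Exponent and the Dimension

**Proposition 11.** *For every $n\ge3$ there are smooth domains $\Omega_\lambda\subset\mathbb R^n$, indexed by $\lambda=1/2,1/3,\dots$, with the following properties. They have uniformly bounded curvatures and converge in $C^1$ to a convex body $\Omega_0$. Their SDPH has at least $\lambda^{1-n}-1$ bars of length comparable to $\lambda^2$.*

*Proof.* Let $\Omega_0$ be a smooth convex body that lies in $\{0\le x_n\le2\}$ and whose closure contains $[-3,4]^{n-1}\times[0,2]$. Let $\phi\ge0$ be smooth, supported in the open unit cube of $\mathbb R^{n-1}$, with maximum $1$. Choose $0<c\le1$ with $c\|D^2\phi\|_\infty\le1/2$.

Tile $[0,1]^{n-1}$ by cubes of side $\lambda$. Obtain $\Omega_\lambda$ by raising the top face over each cube by a translate of $c\lambda^2\phi(\cdot/\lambda)$.

On the vertical walls over the boundaries of the cubes, $d_\lambda\ge-1$. Under each summit, the Hessian bound leaves room for an inscribed ball of radius $1+c\lambda^2/2$. So $\lambda^{1-n}$ components are present at level $-1-c\lambda^2/2$ and stay distinct at all levels below $-1$.

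Conversely, $d_0-c\lambda^2\le d_\lambda\le d_0$, and the convex function $d_0$ has no finite bars. So every finite bar of $d_\lambda$ has length at most $2c\lambda^2$. ∎

For $n\ge4$, the total persistence of these domains tends to infinity, although curvature and area stay bounded. For $n=3$, the sum of the $p$-th powers of the bar lengths tends to infinity for every $p<1$. Moreover the diagrams do not converge to that of $\Omega_0$ in $\mathrm{OT}_1$, so the stability in Corollary 10 fails for $p=1$.

## 5 Stability of SDPH with Respect to Texture

### 5.1 Textures and Their Diagrams

We model a texture by the statistics of local patterns, as in Benjamini–Schramm convergence of graphs. Fix a homological degree and a window size $\rho>0$. Let $\Omega\subset[0,L]^3$ have $C^2$ boundary $S$, and let $d_\rho$ be its signed distance clipped to $[-\rho,\rho]$.

**Definition.** The *texture of $\Omega$ at range $R$* is the law $P_R$ of the patch $d_\rho(x+\cdot)|_{[0,R]^3}$, where $x$ is uniform in $[0,L]^3$. The *texture distance* $\mathcal T_R(\Omega,\Omega')$ is the $1$-Wasserstein distance between two such laws, with the supremum norm as cost.

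Clip the bars of $d$ to $[-\rho,\rho]$, and let $\mu_\Omega$ be the resulting diagram divided by $L^3$. Put $\mathcal E=(E(S)+\rho)/L^3$. By Corollary 8,
$$\int\varpi\,d\mu_\Omega\le13\,\mathcal E.\tag{7}$$
Below, $C$ denotes absolute constants.

**Theorem 12.** *Let $\Omega\subset[0,L]^3$ and $\Omega'\subset[0,L']^3$. For $p>1$ and $0<\varepsilon\le\rho\le R\le L\le L'$,*
$$\mathrm{OT}_p(\mu_\Omega,\mu_{\Omega'})^p\le C_p\Big[(\mathcal E+\mathcal E')\,\varepsilon^{p-1}+\rho^{p-1}\Big(\frac{\mathcal T_R(\Omega,\Omega')}{\varepsilon^3}+\frac\rho{R\varepsilon^2}+\frac{\rho R}{L\varepsilon^3}\Big)\Big].$$

*Proof.* After decreasing $\varepsilon$ by a factor of at most two, we may assume that $R/\varepsilon$ is an integer.

For $z\in[0,R)^3$, take the cubical grid with vertices $z+\varepsilon\mathbb Z^3$ on a large box. Give each closed cell the maximum of $d_\rho$ on it. Let $\mu_z$ be the clipped diagram of this filtration divided by $L^3$, and let $\bar\mu$ be the average of $\mu_z$ over $z$. Define $\bar\mu'$ in the same way for $\Omega'$.

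**Removing the short bars.** Let $\Phi$ shorten every bar by $4\varepsilon$ at each end, deleting the bars that vanish. This operation does not increase $\mathrm{OT}_p$ distances. By (7),
$$\mathrm{OT}_p(\mu_\Omega,\Phi\mu_\Omega)^p\le C_p\,\mathcal E\varepsilon^{p-1}.$$

The continuous and cubical filtrations are $2\varepsilon$-interleaved, so their bars can be matched with error at most $2\varepsilon$. If either member of a pair survives $\Phi$, then the member from $\mu_\Omega$ has $\varpi\ge2\varepsilon$. By (7), such pairs have mass at most $C\mathcal E/\varepsilon$. Hence $\mathrm{OT}_p(\Phi\mu_\Omega,\Phi\mu_z)^p\le C_p\,\mathcal E\varepsilon^{p-1}$. By convexity and the triangle inequality,
$$\mathrm{OT}_p(\mu_\Omega,\Phi\bar\mu)^p\le C_p\,\mathcal E\varepsilon^{p-1}.\tag{8}$$

**Cutting into blocks.** Consider the open blocks $x+(0,R)^3$ with $x\in(z+R\mathbb Z^3)\cap[0,L]^3$. Raise to $\rho$ the value of every closed cell that is not contained in a block. The new function is monotone. It differs from the old one by at most $2\rho$, on at most
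$$C\Big(\frac{L^3}{R\varepsilon^2}+\frac{L^2R}{\varepsilon^3}\Big)$$
cells.

Below level $\rho$, the new filtration is a disjoint union over the blocks. Its clipped diagram is therefore the sum of the clipped diagrams $\mathcal D(g)$ of the blocks, where $g$ denotes the patch of a block. Averaging over $z$ and using cellular stability, we get
$$\mathrm{OT}_1\Big(\bar\mu,\ R^{-3}\!\int\mathcal D(g)\,dP_R(g)\Big)\le C\rho\Big(\frac1{R\varepsilon^2}+\frac R{L\varepsilon^3}\Big).\tag{9}$$

**Matching the blocks.** Cellular stability also gives
$$\mathrm{OT}_1(\mathcal D(g),\mathcal D(g'))\le C(R/\varepsilon)^3\|g-g'\|_\infty .$$
Integrate this against an optimal coupling of the two textures, and use (9) for both shapes. The result is
$$\mathrm{OT}_1(\bar\mu,\bar\mu')\le C\Big(\frac{\mathcal T_R}{\varepsilon^3}+\frac\rho{R\varepsilon^2}+\frac{\rho R}{L\varepsilon^3}\Big).$$
All points lie in $[-\rho,\rho]^2$, so $\mathrm{OT}_p(\Phi\bar\mu,\Phi\bar\mu')^p\le(2\rho)^{p-1}\mathrm{OT}_1(\bar\mu,\bar\mu')$. Combine this with (8) for both shapes. ∎

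**Corollary 13.** *Let $\Omega_j\subset[0,L_j]^3$, with $L_j\to\infty$ and $\mathcal E_j$ bounded. Suppose that the textures converge weakly at every range $R$. Then $\mu_{\Omega_j}$ converges in $\mathrm{OT}_p$ for every $p>1$, and the limit depends only on the limiting textures.*

*Proof.* Patches are bounded and $1$-Lipschitz, so they lie in a compact space. Weak convergence therefore implies convergence for $\mathcal T_R$. In Theorem 12, let the indices tend to infinity, then $R\to\infty$, then $\varepsilon\to0$. This shows that the sequence is Cauchy. Interlacing two sequences with the same limiting textures proves the last claim. ∎

Periodic arrays of the shapes in Proposition 11 show that the corollary fails for $p=1$.

### 5.2 Gaussian Random Fields

Laws of large numbers for persistence diagrams of point processes were proved in [HST]. We obtain one for the first case study of [SYM].

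Let $F$ be a centered, stationary, ergodic Gaussian field on $\mathbb R^3$ with smooth samples, such that $F(0)$ and $\nabla F(0)$ are non-degenerate. The squared exponential model is an example.

To close the shape near the boundary of the box, fix a smooth function $\zeta\ge0$ on $(0,\infty)$ that equals $1/s$ near $0$ and vanishes for $s\ge1$. For a level $u_0\in\mathbb R$, put
$$\psi_L(x)=u_0+\sum_{i=1}^3\big(\zeta(x_i)+\zeta(L-x_i)\big),\qquad\Omega_L=\{x\in(0,L)^3:F(x)>\psi_L(x)\}.$$

**Corollary 14.** *There is a deterministic measure $\mu_\infty$ such that $\mathbb E\,\mathrm{OT}_p(\mu_{\Omega_L},\mu_\infty)^p\to0$ as $L\to\infty$, for every $p>1$.*

*Proof.* Put $G=F-\psi_L$. By Bulinskaya's lemma, $\partial\Omega_L$ is almost surely a smooth closed surface. On it,
$$|\kappa_1|+|\kappa_2|\le2\frac{\|D^2G\|}{|\nabla G|},\qquad|K|\le\frac{\|D^2G\|^2}{|\nabla G|^2}.$$
Let $p_x$ be the density of $G(x)$. The Kac–Rice formula [AW] bounds the expectations of $\mathcal C$ and of $\int|K|$ by
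$$C\int_{(0,L)^3}\mathbb E\Big[\|D^2G\|+\frac{\|D^2G\|^2}{|\nabla G|}\ \Big|\ G(x)=0\Big]\,p_x(0)\,dx .$$

By stationarity, $\nabla F(x)$ is independent of $(F(x),D^2F(x))$. Also $\mathbb E|\nabla F(x)-\xi|^{-1}$ is bounded uniformly in $\xi\in\mathbb R^3$. The conditional expectation is therefore bounded by a polynomial in $|\psi_L(x)|$, while $p_x(0)$ has Gaussian decay in $\psi_L(x)$. So both expectations are $O(L^3)$.

Each component of $\partial\Omega_L$ carries $\int|K|\ge4\pi$, so the expected number of components is $O(L^3)$. Any $k$ points of the box have a spanning tree of length $O(Lk^{2/3})$ [Fe]. Hence $\mathbb E\,\mathcal E$ is bounded.

Away from the boundary of the box, the patches of $\Omega_L$ are those of $\{F>u_0\}$. By the ergodic theorem, the textures converge almost surely to deterministic laws. Apply Theorem 12 to independent samples in boxes of sides $L$ and $L'$. It shows that the expectation of $\mathrm{OT}_p^p$ between their normalized diagrams tends to zero as $L,L'\to\infty$. By convexity, the means $\mathbb E\mu_{\Omega_L}$ form a Cauchy family, and $\mathbb E\,\mathrm{OT}_p(\mu_{\Omega_L},\mathbb E\mu_{\Omega_L})^p\to0$. ∎

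## 6 Discussion

In dimension three, total absolute curvature and a spanning tree control the entire barcode of a distance function. This bound makes the short bars harmless for every exponent $p>1$. The remaining bars are determined by local statistics, which explains why unrelated samples of one texture have similar diagrams.

Two limitations remain. The constants $18$ and $25$ are not optimized. Also, convergence of textures is a hypothesis in Corollary 13. We have verified it for Gaussian fields, but not for the phase-field model used in the other experiments of [SYM].

## Appendix: Technical Lemmas for the Curvature Inequality

*Proof of Lemma 2.* **Good pairs.** By Sard's theorem, almost every $t$ is a regular value of $f$ on each stratum, and its level avoids the isolated points of $Z$. Fix such a $t$. The normals at each point of $\{f=t\}$ are then linearly independent.

We exclude the following null sets of directions $v$:

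- the normals at the points of $Z\cap\{f=t\}$;
- the combinations $\sum\lambda_in_i$ at points of $M_2$ or $M_3$ on this level for which some $\lambda_i$ vanishes;
- the critical values of the maps $y\mapsto n_1$ and $(y,\varphi)\mapsto v$ on the parts of the level in $M_1$ and $M_2$.

For the remaining $v$, each $v$-critical point has positive multipliers and is a non-degenerate critical point of $h$ on its stratum of the level. Such points are isolated. They form a closed subset of a compact set, so they are finite in number.

Locally each of them is a smooth function $y(v)$, and the spherical gradient of $v\cdot y(v)$ is the projection of $y(v)$ to $v^\perp$. If two distinct points have equal heights, the difference of these gradients is $y-y'\ne0$. So equal heights occur only for $v$ on countably many curves, which we also exclude.

**Regular points.** If $y\in\{f=t\}$ is not $v$-critical, then $0\notin\mathrm{conv}\{-v,n_1,\dots,n_j\}$. Some vector $\xi$ therefore satisfies $\xi\cdot v>0$ and $\xi\cdot n_i<0$ for all $i$. These conditions are convex in $\xi$ and persist near $y$. Where $f<t$, take $\xi=v$.

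A partition of unity gives a smooth vector field, away from the $v$-critical points, whose forward flow preserves $S_t$ and increases $h$. Hence the homotopy type of $S_t\cap\{h\ge a\}$ changes only at critical heights.

**Critical points.** At a $v$-critical point $y\in M_j$, complete $\xi_i=\alpha_i-t$ to local coordinates $(\xi,\zeta)$. Write
$$h(\xi,\zeta)=h(0,\zeta)+\sum_i\xi_ig_i(\xi,\zeta),\qquad g_i(0,0)=\lambda_i>0 .$$
Replace $\xi_i$ by $\xi_ig_i$ and apply the Morse lemma to $h(0,\zeta)$. In the new coordinates,
$$S_t=\{\min_i\xi_i\le0\},\qquad h=h(y)+\sum_i\xi_i+Q(\zeta),$$
with $Q$ a non-degenerate quadratic form.

The local Morse data are the product of the tangential and normal data [GM]. The tangential data form a cell whose dimension is the number $k$ of positive squares of $Q$. The normal data form a $(j-1)$-cell, because the half-link $\{\min\xi_i\le0,\ \sum\xi_i=1\}$ has the homotopy type of $\mathbb S^{j-2}$. The index is therefore $j-1+k$, which gives the stated values.

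If $j=2$ and $k=0$, the set $S_t\cap\{h>h(y)\}$ has two local components at $y$, given by $\xi_1\le0$ and $\xi_2\le0$. The convex cap $\overline B(p_i,t)\cap\{h>h(y)\}$ lies in $S_t$, meets the $i$-th local component, and contains $p_i+tv$. ∎

**Lemma 15.** *For every $T<\infty$ there are Lipschitz functions $\psi_k:\mathbb R^3\to[0,1]$ that vanish near $Z\cap S_T$, converge to $1$ outside $Z$, and satisfy*
$$\int_{M_2\cap S_T}|\nabla\psi_k|\,|X|\,dA\to0 .$$

*Proof.* The cut locus is at positive distance from $S$, and $f^2-|y|^2$ is concave. Near the cut locus, the Laplacian of $f$ is therefore a measure bounded above by a multiple of volume. Its restriction to $M_2$ is $-2\sin\theta\,dA$.

Test this measure against a bump function supported in $B(y,2r)$ and equal to $1$ on $B(y,r)$. Since $|X|\le2\sin\theta$, we obtain for small $r$
$$\int_{M_2\cap B(y,r)}|X|\,dA\le C_S\,r^2\big(r+\operatorname{osc}_{B(y,2r)}\nabla f\big).\tag{10}$$

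First cut off the finitely many isolated points of $Z\cap S_T$, using balls of radius $r$ and cutoffs with gradient $O(1/r)$. By (10), this costs $O(r)$.

What remains of $Z\cap S_T$ lies in a compact subset of a one-dimensional submanifold. It is covered by $O(1/\delta)$ balls of radius $\delta$ centered on it. Its points have unique contact points, so the oscillation of $\nabla f$ on fixed dilates of these balls tends to zero uniformly as $\delta\to0$. By (10), the corresponding cutoffs cost
$$O(1/\delta)\cdot\delta^{-1}\cdot o(\delta^2)=o(1).$$
Take the product of all these cutoffs, and let $\delta\to0$ and then $r\to0$ along a diagonal sequence. ∎
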